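\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dpar}{\deg_{\mathrm{par}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gb}{\overline\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Equality cases for hypergeometric local systems]{When parabolic degrees compute Lyapunov exponents of hypergeometric local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible hypergeometric equation with real parameters defines a complex variation of Hodge structure on $\PP^1-\{0,1,\infty\}$. Twice the parabolic degree of any holomorphic subbundle is a lower bound for the sum of its positive Lyapunov exponents. We compute the best such bound and list, in every rank and for all real parameters, the equations for which it is attained. Equality never holds in weight at least five. For the Dwork family it holds exactly up to rank five.
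\end{abstract}

\maketitle

\section{Introduction}

For a variation of Hodge structure (VHS) of weight one over a hyperbolic curve, the sum of the positive Lyapunov exponents is a normalized degree \cite{Ko}. In higher weight only an inequality remains \cite{EKMZ}. Fougeron \cite{Fo} gave a formula for the parabolic degrees of hypergeometric variations with generic parameters, and searched numerically for the cases of equality. Filip \cite{Fi2} then proved equality for several families of rank four, which include the seven thin Calabi--Yau examples. Recently Yu and Zhang \cite{YZ} extended his sufficient conditions and proved strict inequality in other situations, among them the seven arithmetic Calabi--Yau examples. Here we decide the question for every irreducible hypergeometric equation with real parameters.

\medskip
\paragraph{\bf Hypergeometric equations.}
Take real numbers $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ with $\alpha_i-\beta_j\notin\Z$. They are considered modulo $\Z$, and repetitions are allowed. The solutions of
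\[
\prod_i(z\partial_z-\alpha_i)-z\prod_j(z\partial_z-\beta_j)
\]
form an irreducible local system on $X=\PP^1-\{0,1,\infty\}$, with fibre $V$ and monodromy group $\Gamma$. The local monodromies $M_0$ and $M_\infty$ have eigenvalues $e^{2\pi i\alpha_i}$ and $e^{-2\pi i\beta_j}$, with one Jordan block per eigenvalue. The matrix $M_1$ is a pseudo-reflection, that is, $M_1-1$ has rank one. These properties characterize the local system \cite{BH}. We call the equation \emph{self-dual} if, after a common translation, both multisets $\alpha$ and $\beta$ are invariant under $s\mapsto -s$.

\medskip
\paragraph{\bf Lyapunov exponents.}
Give $X$ its complete metric of curvature $-4$. Parallel transport along geodesics has a symmetric Lyapunov spectrum $\lambda_1\ge\dots\ge\lambda_n$. Let $\lambda^+$ be the sum of the positive exponents. By \cite{EKMZ}, every holomorphic subbundle $S$ of rank $k$ of the Deligne extension satisfies
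\begin{equation}\label{ekmz}
\lambda^+\ \ge\ \lambda_1+\dots+\lambda_k\ \ge\ 2\dpar S .
\end{equation}

\paragraph{\bf Variation of Hodge structure.}
Being rigid, the local system carries a polarized complex VHS, unique up to a shift \cite{Si,Fe}. We read the intertwining diagram of \cite{Fo} as a step function $f$ on $\R/\Z$. It jumps by $+1$ at each $\alpha_i$, jumps by $-1$ at each $\beta_j$, and has minimum $0$. Put
\[
m=\max f,\qquad \gamma=\int_0^1 f(s)\,ds .
\]
The Hodge bundles are $E^1,\dots,E^m$, so the weight is $m-1$. The rank $h_p$ of $E^p$ is the number of arcs of $\{f\ge p\}$ \cite{Fe}. Let $\delta_q$ be the parabolic degree of the holomorphic subbundle $F^{q+1}=\bigoplus_{p>q}E^p$.

\begin{theorem}\label{degrees}
For all real parameters and $0\le q\le m$,
\[
\delta_q=\min\Big(\int_0^1(f-q)_+\,,\ \int_0^1(q-f)_+\Big).
\]
No holomorphic subbundle has parabolic degree larger than $\max_q\delta_q$.
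\end{theorem}

The formula puts the computations of \cite{Fe,Fo,Ma} in closed form. The second assertion shows that only Hodge subbundles matter for equality in \eqref{ekmz}. If $m=1$, all exponents and all $\delta_q$ vanish, so we assume $m\ge2$.

Suppose that $h_q=h_{q+1}=1$. Then $f$ passes through the value $q$ once going up and once going down. Let $a$ and $b$ be the lengths of these two steps, which may be zero, and let $c=|\gamma-q|$. We call $(a,b)$ the \emph{gaps} at level $q$. We say that \emph{level $q$ tiles} if $h_q=h_{q+1}=1$ and
\begin{itemize}
\item $a,b,c\in\{0,\frac12,\frac13,\frac14,\dots\}$;
\item if $a\ne0$, the $\alpha_i$ are distinct in $\R/\Z$ and congruent modulo $a$;
\item if $b\ne0$, the $\beta_j$ are distinct in $\R/\Z$ and congruent modulo $b$.
\end{itemize}

\begin{theorem}\label{main}
Let $0<q<m$, and suppose that $f$ has minimal period $1$. Then $\lambda^+=2\delta_q$ if and only if one of the following holds.
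\begin{enumerate}
\item The weight is one.
\item The equation is self-dual, with Hodge numbers $(1,1,1)$ or $(1,2,1)$.
\item Level $q$ tiles, $q\le2$ and $m\le q+2$.
\item Level $q$ tiles and the equation is self-dual, with Hodge numbers $(1,1,1,1,1)$.
\item The Hodge numbers are $(1,1,1)$ and $\gamma=\frac32$. The gaps at level $q$ are $(\frac2\nu,\frac1\nu)$ or $(\frac1\nu,\frac2\nu)$ with $\nu$ odd, and those at level $3-q$ are $j$ times as large, for an integer $j\ge2$.
\end{enumerate}
If $F^{q+1}$ has rank $k$ with $2\le k\le n-2$, the same list describes the equality $\lambda_1+\dots+\lambda_k=2\delta_q$.

If $f$ has minimal period $1/d$, then $\lambda^+=2\delta_q$ holds for $f$ if and only if it holds for the diagram $s\mapsto f(s/d)$.
\end{theorem}

The main new assertion is that the list is complete. The formulas behind (1) and (2) go back to \cite{Ko} and \cite{Fi1}. Conditions (3) and (4) are the hypergeometric forms of Filip's Assumptions A and B \cite{Fi2}, and equality under these assumptions is due to Filip and to Yu and Zhang \cite{YZ}. We include short proofs. Family (5) arises from (3) by Bailey's cubic transformation \cite{Ba}. The theorem does not decide when $\lambda_1$ alone is twice the degree of a line subbundle if $\lambda_2>0$.

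The proof starts from the known principle that equality forces the Hodge subbundle to be transverse to a limit set \cite{DD,Co,YZ}. In Section~\ref{s:trans} we use $M_1$ to show that this limit set is very large, which leaves only two types of Hodge numbers. In Section~\ref{s:zeros} we show that for these types every zero of the Higgs field comes from a ramification of the period map. Section~\ref{s:tri} concludes with Knapp's list of discrete triangle groups.

\section{Degrees of Hodge subbundles}

\subsection{Behaviour near a puncture}
On the universal cover, the VHS is a family of decompositions $V=\bigoplus E^p(y)$. They are orthogonal for a flat Hermitian form $\ip{\ }{\ }$ whose sign alternates with $p$, and $\perp$ always refers to this form. Let $\|\ \|_y$ be the Hodge norm and $\theta_q:E^{q+1}\to E^q\otimes\Omega^1$ the Higgs field. By the Schwarz lemma, $\theta_q$ is bounded and $\log\|w\|_y$ is uniformly Lipschitz for the hyperbolic metric. A monodromy eigenvalue $e^{-2\pi iw}$, with $0\le w<1$, has parabolic weight $w$.

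Cover a neighbourhood of a puncture by a half-plane with coordinate $y=\sigma+it$, and write the monodromy as $T_se^N$ with $T_s$ semisimple and $N$ nilpotent. We use the following facts from \cite{Si,SS}.
\begin{itemize}
\item[(A1)] There is an $\mathfrak{sl}_2$-triple containing $N$ and commuting with $T_s$, with neutral element $H$ and $[H,N]=-2N$, such that the image of the Hodge decomposition at $y$ under the isometry $t^{H/2}e^{-\sigma N}$ converges as $t\to\infty$, uniformly in $\sigma$. In the limit the isotypic components are Hodge substructures, and each Jordan block occupies consecutive levels. In particular $\|w\|_y\asymp\|t^{H/2}e^{-\sigma N}w\|$.
\item[(A2)] Put $\kappa=\sum k_il_i$, where the $i$-th Jordan block has $k_i$ levels $>q$ and $l_i$ levels $\le q$. Then $\det F^{q+1}$ has a holomorphic frame $\omega(y)$ with $\|\omega(y)\|_y^2\asymp t^\kappa$, and $N^\kappa\ne0$ on $\bigwedge^kV$, where $k$ is the rank of $F^{q+1}$. If $\kappa>0$ and $h_q=h_{q+1}=1$, then $|\theta_q|\asymp|dy|/t$ for large $t$.
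\item[(A3)] If a power of the monodromy is scalar, the Hodge decomposition extends across the puncture on the corresponding cyclic cover.
\end{itemize}

\subsection{Computation of the degrees}\label{ss:deg}

\begin{proof}[Proof of Theorem~\ref{degrees}]
Subtract a real number $s$, distinct from the parameters, from all of them. This twist by a unitary character preserves parabolic degrees. The weights become $\{s-\alpha_i\}$ at $0$ and $\{\beta_j-s\}$ at $\infty$. At $1$ the image of the residue is a line of weight $\{-\gamma\}$, lying in some level $p_0$, and the other weights vanish.

Let $E^p_s$ be the graded pieces of the Deligne extension and put $\chi_p(s)=\chi(\PP^1,E_s^p)$. Let $\widetilde E^p_s=E^p_s$ for $p\ne p_0$, and obtain $\widetilde E_s^{p_0}$ from $E_s^{p_0}$ by allowing a simple pole at $1$ along the above line.

The intersection cohomology of the twisted local system on $\PP^1$ has dimension one and lies in degree one. Let $p(s)$ be its Hodge level. By Zucker's theorem (\cite{Zu}; see \cite[\S2.3]{DS} for complex variations), its $p$-th graded piece is the hypercohomology of $E^p_s\to\widetilde E^{p-1}_s\,dz/z$. Summing Euler characteristics over $p>q$ gives
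\begin{equation}\label{euler}
\mathbf 1_{p(s)>q}=\chi_q(s)+\mathbf 1_{q\le p_0}\qquad(q\in\Z).
\end{equation}
As $s$ increases through some $\alpha_i$, the integer $\chi_q(s)$ increases by the multiplicity of $\alpha_i$ in level $q$. It decreases in the same way at the $\beta_j$. Hence $p(s)-f(s)$ is constant, and we shift the levels so that $p(s)=f(s)+1$. Then \eqref{euler} says that the parameters occurring in $E^q$ are the endpoints of the arcs of $\{f\ge q\}$.

Each weight at $0$ or $\infty$ has mean $\frac12$ in $s$. So the mean of $\chi_q(s)$ is $\dpar E^q$ minus the weight at $1$, and
\begin{equation}\label{graded}
\dpar E^q=|\{f\ge q\}|-\mathbf 1_{q\le p_0}+\{-\gamma\}\mathbf 1_{q=p_0}.
\end{equation}
The total degree is zero, whence $p_0=\lceil\gamma\rceil$. Summing over the levels above $q$ gives $\delta_q=\int(f-q)_+-(\gamma-q)_+$, which is the stated formula.

The hypercohomology vanishes in degrees $0$ and $2$. By induction on $p$, this gives $H^0(E^p_s)=0$ for $p\le p_0$ and $H^1(\widetilde E^p_s)=0$ for $p\ge p_0$. Let $S\subset E^p$ be a subbundle. If $p\le p_0$ and the weights of $S$ at $1$ vanish, then $\dpar S$ is the mean of $\chi(S_s)\le0$. Otherwise $p\ge p_0$, and $(E^p/S)_s$ is a quotient of $\widetilde E_s^p$ whose weights at $1$ vanish. Then $\dpar(E^p/S)\ge0$ by the same averaging. Apply this to the saturations of the graded pieces of a subbundle of the flat bundle. Its degree is at most $\max(\delta_{p_0-1},\delta_{p_0})$.
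\end{proof}

\begin{remark}
We have not used the formula in the first arXiv version of \cite{Fo}. For some diagrams, such as $\alpha\alpha\alpha\beta\beta\beta\alpha\beta$ with $2<\gamma<3$, it depends on the minimum at which the numbering starts.
\end{remark}

\subsection{Angles of the Higgs field}
Suppose that $h_q=h_{q+1}=1$. In a coordinate $z$ centred at a puncture, $|\theta_q|=|z|^{e}|dz/z|$ up to logarithmic factors, for some $e\ge0$. We call $e$ the \emph{angle} of $\theta_q$ there.

\begin{lemma}\label{angles}
The three angles and the number of zeros of $\theta_q$ on $X$ add up to $a+b+\min(1,c)$. If $c<1$, there are no zeros, and the angles at $0,\infty,1$ are $a,b,c$.
\end{lemma}

\begin{proof}
By irreducibility $\theta_q\neq0$. The total is $1+\dpar E^q-\dpar E^{q+1}$, which \eqref{graded} evaluates. Modulo $\Z$, each angle is the weight of $E^q$ minus that of $E^{q+1}$. For $c<1$, the local data found above show that these differences are $a,b,c$. As these numbers lie in $[0,1)$, they are lower bounds for the angles, and they already account for the total.
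\end{proof}

\section{Transverse subspaces}\label{s:trans}

\subsection{Reductions}\label{ss:red}
Fix $q$ and write $F=F^{q+1}$, $k=\operatorname{rank}F$, $\theta=\theta_q$ and $\delta=\delta_q>0$. We choose the sign of the flat form to be positive on $E^{q+1}$. Duality replaces $f(s)$ by $m-f(-s)$, $q$ by $m-q$ and $k$ by $n-k$. It preserves the statement of Theorem~\ref{main}, so we assume $k\le n/2$.

If $f(s)=f_0(ds)$, the local system is the direct image under $z\mapsto z^d$ of the one with diagram $f_0$, as one sees on the local monodromies. On the unramified cover $C=\C^*-\{z^d=1\}$ of $X$, it splits into $d$ rotated copies of the latter. The degrees $\delta_q$ of $f$ and $f_0$ agree. It therefore suffices to prove the following:
\begin{quote}
Let $f$ have minimal period $1$, let $C$ be $X$ minus a finite set, and let $\chi=|\chi(C)|$. The exponents computed on $C$ satisfy $\lambda^+=2\delta/\chi$ exactly in cases (1)--(5).
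\end{quote}
From now on the exponents are those on $C$. The bound \eqref{ekmz} reads $\lambda_1+\dots+\lambda_k\ge2\delta/\chi$.

Suppose that $m\ge3$. The group $\Gamma$ is not virtually abelian, since the period map is not constant. By \cite[Theorems 5.3, 5.8 and 6.5]{BH}, after a translation of the parameters one of three cases occurs.
\begin{itemize}
\item \emph{Unitary}: the equation is not self-dual, and the Zariski closure of $\Gamma$ contains $G=\mathrm{SU}(V)$.
\item \emph{Symplectic}: it is self-dual, $m$ is even, and $\Gamma$ is Zariski dense in $G=\mathrm{Sp}(V_\R)$.
\item \emph{Orthogonal}: it is self-dual, $m$ is odd, and $\Gamma$ is Zariski dense in $\mathrm O(V_\R)$. Here $G$ is the identity component, and $k<n/2$.
\end{itemize}
A subspace is \emph{null} if the flat form vanishes on it and, in the last two cases, it is real. Let $\mathcal X$ be the variety of complex $k$-planes, required in the last two cases to be isotropic for the bilinear form. It contains $F(y)$. Its Pl\"ucker span $\mathbf E\subset\bigwedge^kV$ is irreducible under $G$ and has top exponent $\lambda_1+\dots+\lambda_k$. For $m=2$ we simply put $\mathbf E=\bigwedge^kV$.

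Let $\Gb$ be the image of $\Gamma$ in $\mathrm{PGL}(V)$. Take the Galois cover of $X$ with group $\Gb$, and fill in the points above punctures whose monodromy has finite order in $\Gb$. Call the resulting surface $Y$. By (A3), the Hodge decomposition is defined on $Y$. The other punctures are called \emph{cusps}. Their neighbourhoods lift to half-planes in $Y$, called \emph{horoballs}. The complement of the horoballs is the \emph{thick part}, which is compact modulo $\Gb$.

\subsection{Zeros and Lyapunov exponents}
Let $\omega(y)$ be a local holomorphic frame of $\det F$. For $W\in\mathbf E$ put
\[
\tau_W(y)=\frac{|\ip{\omega(y)}{W}|^2}{\|\omega(y)\|_y^2}\le\|W\|_y^2 .
\]
We use the same letter for a $k$-plane and a Pl\"ucker vector. Then $\tau_W(y)>0$ means that $W\cap F(y)^\perp=0$. The next statement is a variant of the criteria in \cite{DD,Co,YZ}.

\begin{proposition}\label{criterion}
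\textup{(a)} If $\tau_W(y)\gtrsim\|W\|_y^2$ uniformly in $y$, for all $W$ in a basis of $\mathbf E$, then $\lambda_1+\dots+\lambda_k=2\delta/\chi$.

\textup{(b)} If this equality holds and $m\ge3$, there is a nonempty closed $\Gamma$-invariant set $Z\subset\mathcal X$ such that $\tau_W>0$ on $Y$ for all $W\in Z$.
\end{proposition}

\begin{proof}
Let $\mathcal M_R$ denote the mean over the circle of radius $R$ about a generic point $y_0$ of the universal cover of $C$. By Oseledets' theorem and the Lipschitz bound, a basis $(W_i)$ satisfies
\begin{equation}\label{osel}
\mathcal M_R\big(\log\max_i\|W_i\|^2\big)=2(\lambda_1+\dots+\lambda_k)R+o(R).
\end{equation}
The Laplacian of $\log\tau_W$ is the sum of point masses at the zeros and of a curvature term. The latter is a bounded function on $C$ with integral $4\pi\delta$, and $C$ has area $\pi\chi/2$. By Green's formula and equidistribution of large discs, the curvature term contributes $4\delta R/\chi+o(R)$ to $\mathcal M_R(\log\tau_W)$.

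In case (a) there are no zeros. The functions $\log(\tau_{W_i}/\tau_{W_1})$ are harmonic with bounded gradient. Green's formula applied to their squares shows that their absolute values have means $O(\sqrt R)$. Comparison with \eqref{osel} gives the equality.

In case (b), no $\tau_W$ vanishes identically, because $\mathbf E$ is irreducible. Suppose that each $\tau_W$ with $W\in\mathcal X$ has a zero on the universal cover of $C$. By Hurwitz's theorem and compactness, it has one within a fixed distance of $y_0$. By invariance, it has one within that distance of every point of the orbit of $y_0$. The number of zeros in a large disc is then at least proportional to its area. The zeros add at least $\varepsilon R$ to $\mathcal M_R(\log\tau_W)$, for some $\varepsilon>0$, and this contradicts \eqref{osel}.

So the $W\in\mathcal X$ without zeros form a nonempty invariant set, closed by Hurwitz's theorem. Let $Z$ be a minimal closed invariant subset. Finitely many translates of any nonempty open subset cover $Z$. Since $G$ is connected and acts irreducibly on $\mathbf E$, no such open subset lies in a hyperplane. Suppose that some $\tau_W$, with $W\in Z$, vanished at a point of $Y$ not above $C$. By Hurwitz's theorem, the same would hold at that point for all nearby $W\in Z$. This is a hyperplane condition, so it is impossible.
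\end{proof}

\subsection{The effect of the pseudo-reflection}\label{ss:refl}
Assume $m\ge3$. Write $M_1w=w+\epsilon\ip wv v$, and consider a conjugate $M_1'$ of $M_1$ in $\Gamma$, with vector $v'\in\Gamma v$. The group $\Gamma$ is irreducible and unbounded, so $|\ip v{v'}|$ can be made arbitrarily large. The plane $\Pi$ spanned by $v,v'$ then has signature $(1,1)$, and $g=M_1M_1'$ has large trace on it. Thus $g$ has an attracting null line $\xi_+$ and a repelling null line $\xi_-$ in $\Pi$. The group $\langle M_1,M_1'\rangle$ acts irreducibly on $\Pi$ and trivially on $\Pi^\perp$.

Let $\Lambda_0=\Gamma\xi_+\cup\Gamma\xi_-$, and let $\Lambda$ be its closure. Both are Zariski dense in the real variety of null lines. We often let $\xi$ denote a generator of the line $\xi$. For a null line $\xi$, put $V_\xi=\xi^\perp/\xi$, and let $G_\xi$ be the group of the same type as $G$ acting on $V_\xi$. For $Z\subset\mathcal X$ put
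\[
Z_\xi=\{W/\xi:\ W\in Z,\ \xi\subset W\subset\xi^\perp\}.
\]
The following proposition extends Filip's minimality theorem for log-Anosov subgroups of $\mathrm{Sp}_4(\R)$ containing a transvection \cite{Fi2}.

\begin{proposition}\label{large}
Let $Z\subset\mathcal X$ be nonempty, closed and $\Gamma$-invariant. For every $\xi\in\Lambda$, the set $Z_\xi$ contains a nonempty closed $G_\xi$-invariant subset.
\end{proposition}

\begin{proof}
Since $G$ is transitive on null lines, the conclusion passes to limits. So we may take $\xi\in\Lambda_0$. We first claim that
\begin{equation}\label{project}
W\in Z,\quad \xi\not\subset W,\quad W\not\subset\xi^\perp\quad\Longrightarrow\quad \xi+(W\cap\xi^\perp)\in Z .
\end{equation}
It is enough to treat $\xi=\xi_-$. Let $W'$ be the projection of $W\cap\xi_-^\perp$ to $\Pi^\perp$. Then $g^jW\to\xi_+\oplus W'$. Apply an element of $\langle M_1,M_1'\rangle$ that moves $\xi_+$, and then the powers $g^{-j}$. The limit is $\xi_-\oplus W'$, which proves \eqref{project}. By Zariski density some $W\in Z$ satisfies the hypotheses, so $Z_\xi\ne\emptyset$. This settles $k=1$. Assume $k\ge2$, so that $n\ge4$.

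If $\xi,\eta\in\Lambda_0$ are not orthogonal, both $V_\xi$ and $V_\eta$ are identified with $(\xi+\eta)^\perp$. By \eqref{project}, this identifies $Z_\xi$ with $Z_\eta$. Go around a generic triangle $\xi,\eta,\eta'$, normalized by $\ip\eta\xi=\ip{\eta'}\xi$. We find that $Z_\xi$ is invariant under
\begin{equation}\label{hol}
w\longmapsto w+\frac{\ip w{\eta-\eta'}}{\ip\eta{\eta'}}\,(\eta-\eta').
\end{equation}
Let $L$ be the stabilizer of $Z_\xi$ in the projective isometry group of $V_\xi$. It is a closed subgroup. When $\eta,\eta'$ range over all null lines, \eqref{hol} gives every pseudo-reflection in the isometry group, and these generate that group. Hence $L$ is Zariski dense.

The group $L$ is not discrete. Indeed, $\eta'$ is the attracting line of a conjugate $g'$ of $g^{\pm1}$. Choose a generic $\eta''\in\Lambda_0$ outside $\xi+\eta+\eta'$. The lines $g'^j\eta''$ converge to $\eta'$. Infinitely many of them lie outside $\xi+\eta+\eta'$, because every tail of the sequence spans a space containing $\eta''$. Substituting them for $\eta'$ in \eqref{hol} gives elements of $L$ that converge to \eqref{hol} and differ from it.

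The Lie algebra of $L$ is therefore nonzero and invariant under the whole projective isometry group. The adjoint action of that group is irreducible; in the orthogonal case of dimension four, this is because reflections exchange the two factors. So $L$ contains the image of $G_\xi$.
\end{proof}

\subsection{Hodge numbers in the equality case}
Let $w_p$ be the Hodge components of $w\in V$, and let $w_F$ be its orthogonal projection to $F(y)$. Put $Q_y(w)=\ip{w_F}{w_F}$. Flatness gives $\partial w_p=-\theta_pw_{p+1}$ and $\bar\partial w_p=-\theta_{p-1}^*w_{p-1}$. The alternating sum defining $Q$ telescopes, and in terms of the Hodge metric $(\ ,\ )$ we get
\begin{equation}\label{subh}
\partial Q=-(\theta w_{q+1},w_q),\qquad \bar\partial\partial Q=\|\theta w_{q+1}\|^2+\|\theta^*w_q\|^2\ge0 .
\end{equation}

We single out two situations with $m\ge3$.
\begin{itemize}
\item \emph{Type A}: the equation is unitary or symplectic, $h_q=h_{q+1}=1$, $q\le2$ and $m\le q+2$. Thus $F$ has signature $(1,k-1)$ and $F^\perp$ has signature $(n-k-1,1)$.
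\item \emph{Type B}: the equation is orthogonal with Hodge numbers $(1,1,1,1,1)$, and $q=3$.
\end{itemize}
In both, the maximal null subspaces have dimension $k$, so $\lambda^+=\lambda_1+\dots+\lambda_k$.

\begin{proposition}\label{types}
Let $m\ge3$ and $\lambda_1+\dots+\lambda_k=2\delta/\chi$. If $k=1$, assume also that $\lambda_2=0$. Then either case \textup{(2)} holds, or we are in type A or B and
\begin{equation}\tag{$*$}\label{star}
Q(\xi)>0\ \text{ and }\ \tau_W>0\ \text{ on }Y,\quad\text{for all }\xi\in\Lambda\text{ and all null $k$-planes }W\supset\xi .
\end{equation}
\end{proposition}

\begin{proof}
Take $Z$ from Proposition~\ref{criterion}.

\emph{The case $k=1$.} By Furstenberg's discretization, the exponents are proportional to those of a random walk on $\Gamma$ with finite first moment and generating support; see \cite{EM}. The Lyapunov vector of a Zariski dense walk on a connected semisimple group lies in the open Weyl chamber \cite[Chapter~10]{BQ}. In the orthogonal case we apply this on a double cover. So $\lambda_2=0$ forces $G$ to have real rank one or to be $\mathrm{SO}_0(2,2)$. This gives case (2), or a unitary equation with Hodge numbers $(n-2,1,1)$, which is of type A. There $\Lambda\subset Z$ and $Q(\xi)=\tau_\xi$, so \eqref{star} holds.

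\emph{The reduction of $F$ is definite.} Let $k\ge2$ and $\xi\in\Lambda$, and let $Z'\subset Z_\xi$ be given by Proposition~\ref{large}. Transversality gives $\xi\not\subset F$ and $F\not\subset\xi^\perp$. So $F\cap\xi^\perp$ maps isomorphically onto a $(k-1)$-plane $F_\xi\subset V_\xi$, and $F_\xi$ pairs nondegenerately with every element of $Z'$. The union of the elements of $Z'$ is a closed invariant cone that meets $F_\xi^\perp$ only in $0$. Recall that $G_\xi$ has a unique closed orbit in each complex flag variety \cite{Wo}.

In the unitary case the cone is not all of $V_\xi$, so $V_\xi$ is indefinite and the cone contains all null vectors. Hence $F_\xi^\perp$ is definite. The same argument with orthogonal complements shows that $F_\xi$ is definite, necessarily of the opposite sign.

In the symplectic case the cone contains all real vectors. So $F_\xi^\perp$ contains no real line, which forces $k=n/2$. Then $Z'$ contains all real Lagrangians, and the cone contains every complex $w$ with $\ip ww=0$. Again $F_\xi^\perp$ and its conjugate $F_\xi$ are definite, of opposite signs.

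In the orthogonal case, consider the isotropic $(k-1)$-planes that pair nondegenerately with all of $Z'$. They form a nonempty open $G_\xi$-invariant set contained in an affine variety. This set contains a plane $F_+\oplus F_-$ with $F_\pm\subset V_\pm$, for some real orthogonal splitting $V_\xi=V_+\oplus V_-$ into definite parts. The orbit of this plane under $\mathrm{SO}(V_+)\times\mathrm{SO}(V_-)$ is a compact complex manifold, hence a point. So $F_\pm=0$ unless $\dim V_\pm=2$. As $k<n/2$, it follows that $k=2$ and that $V_\xi$ is indefinite. Now $Z'$ contains all null lines, so $F_\xi+\overline{F_\xi}$ has a definite orthogonal complement. It is therefore a definite plane of the opposite sign. Consequently $F_\xi$ is definite, and its sign occurs exactly three times in the signature of $V$.

\emph{The sign of $Q$.} In all cases $F\cap\xi^\perp$ is a nondegenerate hyperplane of $F$, so $Q(\xi)$ never vanishes on $Y$. Suppose that $Q(\xi)<0$, and choose a basis $(\xi_i)$ of $V$ in $\Gamma\xi$. By \eqref{subh}, the function $-\sum Q(\xi_i)$ is positive and superharmonic, so its circle means are bounded. Above a compact subset of $C$ it is $\gtrsim\sum\|\xi_i\|^2$, because $\Lambda$ is compact. Since $\lambda_1>0$, it is exponentially large on a fixed proportion of every large circle. This contradiction shows that $Q(\xi)>0$.

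\emph{Conclusion.} We have $F=\C\xi_F\oplus(F\cap\xi^\perp)$ with $\xi_F$ positive, and a similar splitting of $F^\perp$ whose first summand is negative. In the unitary and symplectic cases, positivity of $F_\xi$ would give $m=2$. So $F_\xi$ is negative, $F$ has exactly one positive direction, and $F^\perp$ has exactly one negative direction. This is type A.

In the orthogonal case, if $F_\xi$ were positive then $F\oplus\overline F$ would be positive of dimension four, which is excluded. So $F$ has signature $(1,1)$ and consists of two levels, the top one negative. Thus $m\ge5$, while the odd levels have total rank three. This is type B.

In both types $Z'$ contains the closed orbit, which consists of all maximal null subspaces of $V_\xi$. This gives \eqref{star}.
\end{proof}

\section{Zeros of the Higgs field}\label{s:zeros}

In this section we are in type A or B. Our aim is the following statement.

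\begin{proposition}\label{ramif}
Assume \eqref{star}. Then $\Gb$ is discrete and $\theta$ has angle $0$ at each cusp. Near any point of $Y$, the period map is a power map $z\mapsto z^j$ followed by an embedding along which $\theta$ does not vanish.
\end{proposition}

We prove it by applying a maximum principle to a function of two points of $Y$. For maximal surfaces in pseudo-hyperbolic space, this method appears in \cite{CTT}.

\subsection{Local formulas}
In type A, choose $e_+\in E^{q+1}$ and $e_-\in E^q$ with $\ip{e_\pm}{e_\pm}=\pm1$. A $k$-plane $W$ with $\tau_W>0$ is the graph of a map $T:F\to F^\perp$. Put $\mu=\ip{Te_+}{e_-}$. Differentiating the determinant gives
\begin{equation}\label{grad}
|\partial\log\tau_W|=|\mu|\,|\theta| .
\end{equation}
If $W$ is null, then $\ip{Tw}{Tw}=-\ip ww$, that is, $\|Tw\|^2=2|\ip{Tw}{e_-}|^2-\ip ww$. Taking $w=e_+$ gives $|\mu|\ge1$. The flat form is nonpositive on the kernel of $w\mapsto\ip{Tw}{e_-}$, so this functional has norm at most $\sqrt2|\mu|$. Thus, for null $W$,
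\begin{equation}\label{mu}
|\mu|\ge1,\qquad \|W\|^2/\tau_W=\det(1+T^*T)\lesssim|\mu|^2 .
\end{equation}

In type B the flat form is real of signature $(2,3)$. Let $u(y)\in E^3$ be a real vector with $\ip uu=-1$, defined up to sign. The map $u$ is a branched conformal spacelike immersion, whose tangent plane is the real part of $E^2\oplus E^4$. Its induced metric is a constant multiple of $|\theta|^2$, and $\Delta u=2u$ for this metric. For real $w$ put $\varphi_w=-\ip uw$. For a null vector $\xi$ we have
\begin{equation}\label{phi}
Q(\xi)=\tfrac12\varphi_\xi^2,\qquad \|\xi\|^2=2|\nabla\varphi_\xi|^2 .
\end{equation}
If $\varphi_\xi\ne0$, then $\tau_W>0$ for every null plane $W\supset\xi$. Indeed $F_\xi$ is then a non-real isotropic line in the three-dimensional space $V_\xi$, where distinct isotropic lines are never orthogonal.

\subsection{Cusps}

\begin{lemma}\label{cusp}
Assume \eqref{star}. Then $\Gb$ is discrete and the map $y\mapsto\|\ \|_y$ is proper on $Y$. At each cusp $\kappa>0$, and $N$ has a single nontrivial Jordan block.
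\end{lemma}

\begin{proof}
If $\Gb$ were not discrete, its closure would contain the image of the simple group $G$. Then $\Lambda$ would contain all null lines, including some with $Q=0$. So $\Gb$ is discrete, and $N\ne0$ at each cusp. At height $t$ in a horoball, the first $\lfloor t\rfloor$ powers of the monodromy have bounded Hodge operator norm. By discreteness, $\|\ \|_y$ can stay bounded only if $t$ does. This gives properness.

Fix a horoball $t\ge t_0$ and put $\psi(y)=\ip{\omega(y)}W$, with $\omega$ as in (A2) and $W$ as in \eqref{star}. By (A1), the vectors $W$ for which $\psi(it)$ decays exponentially form a proper subspace of $\mathbf E$. By Zariski density we can take $W$ outside it, and with $NW\ne0$. Let $j\ge1$ be maximal with $N^jW\ne0$.

The function $\psi$ has no zeros and has polynomial growth. By Herglotz's theorem, $\log|\psi|$ is the Poisson integral of its boundary values minus a nonnegative multiple of $t-t_0$. Our choice of $W$ makes this multiple zero. On the boundary, compactness gives $|\psi|\gtrsim\|W\|_y\gtrsim(1+|\sigma|)^j$. Therefore
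\[
t^j\lesssim|\psi(it)|\le\|\omega\|_{it}\|W\|_{it}\lesssim t^{(\kappa+j)/2},
\]
and $\kappa>0$. So one block contains the levels $q$ and $q+1$. In type B it also contains level $2$, by conjugation. No two remaining levels are consecutive, so the other blocks are trivial.
\end{proof}

\begin{lemma}\label{uniform}
Suppose that $\kappa>0$ at each cusp. The following estimates hold uniformly on $Y$.
\begin{itemize}
\item[(a)] In type A, let $Z$ be a closed invariant set of null $k$-planes with $\tau_W>0$ on $Y$. Then $\tau_W\gtrsim\|W\|^2$ for $W\in Z$.
\item[(b)] In both types, \eqref{star} implies $Q(\xi)\gtrsim\|\xi\|^2$ and $\tau_W\gtrsim\|W\|^2$ for the $\xi$ and $W$ appearing there.
\end{itemize}
\end{lemma}

\begin{proof}
On the thick part this is compactness. In the horoballs $|\theta|$ is comparable to the hyperbolic metric, by (A2).

For (a), work on a hyperbolic disc of fixed radius about $y$. There $\log\tau_W$ has bounded Laplacian and is at most $\log\|W\|_y^2+O(1)$. Harnack's inequality, with \eqref{grad} and \eqref{mu}, gives
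\[
|\mu|\lesssim1+\log(\|W\|^2/\tau_W)\lesssim1+\log|\mu| .
\]
So $\mu$ is bounded, and (a) follows from \eqref{mu}.

For (b) in type A, note that if $\xi$ is null and $Q(\xi)=0$, then $\xi_F$ and $\xi-\xi_F$ span a null subspace. Any null $k$-plane containing it has $\tau_W=0$. Now move the Hodge structure at $y$ to a fixed one by an element of $G$. A sequence with $Q(\xi)/\|\xi\|^2\to0$ would contradict (a) in the limit.

In type B, the gradient estimate for positive solutions of $\Delta\varphi=2\varphi$ gives $|\nabla\varphi_\xi|\lesssim|\varphi_\xi|$. By \eqref{phi}, $Q(\xi)\gtrsim\|\xi\|^2$. The bound on $\tau_W$ follows by compactness from the observation after \eqref{phi}.
\end{proof}

Assume \eqref{star} for the rest of the section. Fix a smooth invariant function $\rho\ge0$ on $Y$ which vanishes near the zeros of $\theta$ and equals $\log t$ high in the horoballs. By (A2),
\begin{equation}\label{rho}
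|\partial\rho|\lesssim|\theta|,\qquad|\partial\bar\partial\rho|\lesssim|\theta|^2 .
\end{equation}

\subsection{Type A}
Define
\[
D(x,y)=\frac{|\ip{\omega(x)}{\omega(y)}|^2}{\|\omega(x)\|_x^2\,\|\omega(y)\|_y^2},
\]
so that $D(x,x)=1$. Let $\Theta(x,y)$ be the norm of the identity of $\bigwedge^kV$ from $\|\ \|_x$ to $\|\ \|_y$. It is symmetric and submultiplicative.

\begin{lemma}\label{growth}
If $x_i$ stays in a compact set and $y_i\to\infty$ in $Y$, then $\liminf D(x_i,y_i)/\Theta(x_i,y_i)^2>0$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By the Cartan decomposition, there are Hodge-orthonormal frames at $y_i$ and $x_i$ in which the flat form is standard and the identity of $V$ is a diagonal isometry $A_i$. Its entries are $e^{\pm t_1},\dots,e^{\pm t_k},1,\dots,1$. We may assume that $t_1,\dots,t_l\to+\infty$ and that the others converge. By properness $l\ge1$. Let $I^\pm$ be the null $l$-planes corresponding to $e^{\pm t_1},\dots,e^{\pm t_l}$. In these frames the Hodge structures and the sets $\Lambda$ converge. We mark the limits with an index $x$ or $y$. By Lemma~\ref{uniform}, $Q_x>0$ on $\Lambda_x$ and $Q_y>0$ on $\Lambda_y$.

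The set $\Lambda_x$ spans $V$. We claim that the span of $\Lambda_y$ contains $E_y^{q+1}$. This is clear if $y_i$ has bounded height. Otherwise, after translating by $\Gamma$, write $y_i=\sigma+it$ in a fixed horoball. Choose $\eta\in\Lambda$ whose component $\eta_0$ of highest $H$-weight is nonzero. Apply to $\eta$ the $\lfloor\sigma+st\rfloor$-th power of the monodromy, with $s\in\R$ fixed. After the rescaling (A1), the resulting lines converge to $e^{sN}\eta_0$. These limits span the nontrivial Jordan block, which contains level $q+1$. This proves the claim.

Some vector of $\Lambda_x$ has a nonzero component in $I^-$. Applying $A_i^{-1}$ to vectors approximating it gives a line $\xi^-\in\Lambda_y$ inside $I^-$. Since $Q_y(\xi^-)>0$, this line is not orthogonal to $E_y^{q+1}$. By the claim, some vector of $\Lambda_y$ has a nonzero component in $I^+$. Applying $A_i$ gives a line $\xi^+\in\Lambda_x$ inside $I^+$.

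As $Q_x(\xi^+)>0$, the space $F_x\cap(I^+)^\perp\subset F_x\cap(\xi^+)^\perp$ is negative definite. Its dimension is at least $k-l$. So it projects isomorphically onto a maximal negative subspace $F_x'$ of $(I^+\oplus I^-)^\perp$. In the same way $F_y\cap(I^-)^\perp$ gives $F_y'$. Let $A$ be the limit of $A_i$ on $(I^+\oplus I^-)^\perp$. The limit of $D/\Theta^2$ is a positive multiple of $|\ip{\det F_x'}{\det AF_y'}|^2$. It is nonzero, because two maximal negative subspaces pair nondegenerately.
\end{proof}

\begin{lemma}\label{positive}
We have $\inf D>0$.
\end{lemma}

\begin{proof}
We first show that $D$ has no zeros. Let $\overline Y$ be the conjugate surface. If nonempty, the zero set is a complex curve in $Y\times\overline Y$. By Lemma~\ref{growth} it is finite over both factors. Let $\Sigma$ be a component of its normalization. Its stabilizer $\Gamma_1$ has finite index in $\Gamma$. The image of $\Sigma$ in $Y/\Gb\times\overline Y/\Gb$ is finite over both factors, so it extends over the cusps by Riemann's extension theorem. Hence $\Sigma/\Gamma_1$ is a compact surface minus finitely many points.

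For $W$ as in \eqref{star}, put $L_W=\log\tau_W(x)-\log\tau_W(y)$. The differences $L_W-L_{W'}$ are harmonic on $\Sigma$. So $\max_WL_W-\min_WL_W$ is subharmonic on $\Sigma/\Gamma_1$. By Lemma~\ref{uniform} it is at most $4\log\Theta+O(1)$. By the Lipschitz bound, this is $O(\log\log|z|^{-1})$ in a coordinate $z$ at a puncture. The function is therefore constant.

It follows that each function $\max_WL_W-L_{W_0}$ is both subharmonic and superharmonic. It is nonnegative, so it vanishes identically if $W_0$ attains the maximum at one point. The same then holds for all planes in $\Gamma_1W_0$. By Zariski density, for $(x,y)\in\Sigma$ the functions $W\mapsto\tau_W(x)$ and $W\mapsto\tau_W(y)$ are proportional on all null $k$-planes.

On the complexification of the variety of null $k$-planes, the zero set of the first function is the union of the two Schubert divisors defined by $F(x)$ and $F(x)^\perp$. Hence $F(y)=F(x)$ or $F(y)=F(x)^\perp$. The first case gives $D=1$. The second gives $Q_y=-Q_x$ on $\Lambda$. Both are impossible, so $D>0$.

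With Lemma~\ref{growth}, this gives $D(x,y)\gtrsim\Theta(x,y)^2\ge1$ for $x$ of bounded height and all $y$. Now fix $y$ and a horoball $t\ge t_0$. Put $\psi(x)=\ip{\omega(x)}{\omega(y)}/\|\omega(y)\|_y$, with $\omega(x)$ as in (A2). For boundary points $x',x''$ we have, with constants independent of $y$,
\[
|\psi(x')\psi(x'')|\gtrsim\Theta(x',y)\Theta(x'',y)\ge\Theta(x',x'')\gtrsim|x'-x''|^\kappa .
\]
By Lemma~\ref{growth} with the variables exchanged, the harmonic function $\log|\psi|$ is bounded below. So it is at least its Poisson integral. Pair the boundary points that are symmetric about $\operatorname{Re}x$. We obtain $|\psi(x)|^2\gtrsim t^\kappa$ for $t\ge2t_0$, that is, $D(x,y)\gtrsim1$.
\end{proof}

\begin{lemma}\label{Done}
We have $D\ge1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{growth} and~\ref{positive}, the function $\log D(x,y)+\varepsilon\rho(x)+\varepsilon\rho(y)$ attains its minimum at some $(x,y)$. As $\varepsilon\to0$, the value $D(x,y)$ tends to $\inf D$. We put primes on objects at $y$. Write $F'$ as the graph of $T:F\to F^\perp$, and let $T^\dagger$ be the adjoint for the flat form. Then
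\begin{equation}\label{Ddet}
1/D=|\det(1+T^\dagger T)| .
\end{equation}

Near $x$, the Hodge subbundle is the graph of a holomorphic family of maps $S:F\to F^\perp$. By Griffiths transversality,
\begin{equation}\label{dS}
dS=d\zeta\cdot(e_-+v)\otimes(e_+^*+\ell).
\end{equation}
Here $\zeta\in\C$, $v\in E^{q-1}$ and $\ell\in(E^{q+2})^*$ are holomorphic and vanish at $x$. The function $\zeta$ is not constant, and $|d\zeta|=|\theta|$ at $x$. Thus $S=\zeta\,e_-\otimes e_+^*+o(\zeta)$. The frame of $\det F$ given by the graph has squared norm $1-|\zeta|^2+o(|\zeta|^2)$. The first-order condition at the minimum, with \eqref{rho}, gives $\mu=O(\varepsilon)$. This remains true at a zero of $\theta$, since $\zeta$ is an open map.

Choose holomorphic discs $x(z),y(z)$ along which $\zeta=e^{i\phi}z^j$ and $\zeta'=z^j$, for a suitable $j$ and any $\phi$. Harmonic terms do not affect circle means. So the mean of $\log D(x(z),y(z))$ over $|z|=r$ is
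\[
\log D(x,y)+2r^{2j}\big(1+\operatorname{Re}(e^{i\phi}K)+o(1)\big).
\]
Here $K$ is the coefficient of $\zeta\bar\zeta'$ in the logarithm of the determinant of the pairing between the graphs of $\zeta\,e_-\otimes e_+^*$ and $\zeta'e_-'\otimes e_+'^*$. Minimality and \eqref{rho} give $|K|\le1+O(\varepsilon)$.

Let $P$ be the projection onto $F$ along $F'^\perp$. It equals $T^\dagger$ on $F^\perp$. Up to a constant, the determinant just mentioned is that of the endomorphism
\[
w\mapsto w+\zeta\ip w{e_+}Pe_-+\bar\zeta'\ip w{e_-'}Pe_+'+\zeta\bar\zeta'\ip w{e_+}\ip{e_-}{e_-'}Pe_+'
\]
of $F$. Hence
\[
K=\ip{Pe_+'}{e_+}\ip{e_--Pe_-}{e_-'}=\ip{e_+'}{e_++Te_+}\ip{e_--T^\dagger e_-}{e_-'} .
\]
Every $w\in F'$ satisfies $|\ip w{e_+'}|^2\ge\ip ww$, and every $w\in F'^\perp$ satisfies $|\ip w{e_-'}|^2\ge-\ip ww$. For small $\varepsilon$ we conclude that
\[
|K|^2\ge\big(1+\|Te_+\|^2-2|\mu|^2\big)\big(1+\|T^\dagger e_-\|^2-2|\mu|^2\big).
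\]
So $Te_+$ and $T^\dagger e_-$ tend to $0$ with $\varepsilon$. In other words, $T=T_0+o(1)$ with $T_0:E^{q+2}\to E^{q-1}$. The graph of $T$ contains no positive $2$-plane, which forces $\|T_0\|\le1+o(1)$. By \eqref{Ddet}, $1/D=|\det(1-T_0^*T_0)|+o(1)\le1+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ramif} in type A]
By Lemma~\ref{cusp}, only the last assertion remains. Use \eqref{dS} at the given point, in a coordinate with $\zeta=z^j$. Let $\epsilon^j=1$, and suppose that
\[
(v,\ell)(\epsilon z)-(v,\ell)(z)=z^i(v_1,\ell_1)+O(z^{i+1}),\qquad(v_1,\ell_1)\ne0 .
\]
Integrating \eqref{dS} gives
\[
S(\epsilon z)-S(z)=\tfrac j{i+j}\,z^{i+j}\big(R+O(z)\big),\qquad R=v_1\otimes e_+^*+e_-\otimes\ell_1 .
\]
Each summand of $R$ joins two levels of the same sign, so $\operatorname{tr}R^\dagger R=\|v_1\|^2+\|\ell_1\|^2>0$. By \eqref{Ddet}, $D(z,\epsilon z)<1$ for small $z\ne0$. This contradicts Lemma~\ref{Done}. So $v$, $\ell$ and $S$ are functions of $\zeta$. They determine the Hodge filtration, and $\theta\ne0$ in the coordinate $\zeta$.
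\end{proof}

\subsection{Type B}
Since $\varphi_\xi$ never vanishes for $\xi\in\Lambda$, we can choose $u$ continuously on $Y$. We lift $\Gb$ to $\mathrm O(V_\R)$ so that $u$ is equivariant. Let $\Lambda^+$ be the set of vectors $\xi$ on the lines of $\Lambda$ with $\varphi_\xi>0$.

\begin{lemma}\label{hull}
Every $u(y)$ lies in the closed convex cone spanned by $\Lambda^+$.
\end{lemma}

\begin{proof}
Here $\gamma=\frac52$ and $p_0=3$. So at a point $y_1$ above $z=1$, the local monodromy is the reflection with vector $u(y_1)$. Its lift fixes $u(y_1)$ and is $-1$ on $u(y_1)^\perp$. The sum of $\xi\in\Lambda^+$ and its image is $2\varphi_\xi(y_1)u(y_1)$. The lemma thus holds at these points.

Let $w$ satisfy $\ip w\xi\le0$ on $\Lambda^+$. We must show that $\varphi_w\ge0$. Let $w_0$ be the sum of a basis of $V_\R$ taken in $\Lambda^+$. The ratio $R=\varphi_w/\varphi_{w_0}$ is bounded, and it is nonnegative above $z=1$. Suppose that $\inf R=-\varepsilon<0$. Apply Harnack's inequality to the nonnegative solutions $\varphi_w+\varepsilon\varphi_{w_0}$ and $\varphi_{w_0}$. It gives a positive lower bound for $R+\varepsilon$ on the thick part.

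Let $y\to\infty$ within bounded distance of a horoball. The kernel of the last nonzero power of $N$ is a hyperplane. By (A1) and Lemma~\ref{uniform}, $\varphi_\eta=o(\varphi_{w_0})$ for $\eta$ in this hyperplane. So $R$ has a limit. The limit is nonnegative, since we may let $y\to\infty$ through points above $z=1$. The ratio $R$ obeys the minimum principle, so $R+\varepsilon$ has a uniform positive lower bound in the horoballs too. This contradicts the definition of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ramif} in type B]
Put $B(x,y)=-\ip{u(x)}{u(y)}$. Lemmas~\ref{uniform} and~\ref{hull} give $B(x,y)\gtrsim\|u(y)\|_x$. For $x$ in a compact set and a basis $(\xi_i)$ in $\Lambda^+$, this norm is comparable to $\sum\varphi_{\xi_i}(y)\asymp\sum\|\xi_i\|_y$, a proper function of $y$. So $B+\varepsilon\rho(x)+\varepsilon\rho(y)$ attains its minimum at some $(x,y)$.

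The pairing between two positive $2$-planes in signature $(2,3)$ has singular values $s_1,s_2\ge1$. Identify the tangent planes at $x$ and $y$ isometrically with $\C$ so that their pairing is $\operatorname{diag}(s_1,s_2)$. Choose discs $x(z),y(z)$, each holomorphic or antiholomorphic, along which the variation of $u$ has leading term $z^j$. Since $\Delta u=2u$, the function $u(x(z))$ is harmonic up to the term $\frac12|z|^{2j}u(x)+o(|z|^{2j})$, and likewise at $y$. The mean of $B(x(z),y(z))$ over $|z|=r$ is therefore
\[
B(x,y)+r^{2j}\big(B(x,y)-\tfrac12(s_1+s_2)+o(1)\big).
\]
Minimality and \eqref{rho} give $B(x,y)\ge1-O(\varepsilon)$. Letting $\varepsilon\to0$, we get $B\ge1$ everywhere.

Thus every difference $u(x)-u(y)$ has nonnegative square. Two values of $u$ with the same orthogonal projection to a positive $2$-plane are therefore equal. Near a zero of $\theta$ of order $j-1$, the projection of $u$ to its tangent plane is an orientation-preserving branched covering of degree $j$. The oriented image of $u$ determines the Hodge decomposition. So the period map is locally at least $j$-to-one, and it factors through a power map of degree at least $j$ followed by an injective map. Comparing orders of vanishing of $\theta$, we see that the degree is $j$ and that $\theta\ne0$ on the quotient.
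\end{proof}

\section{Triangle groups}\label{s:tri}

\subsection{The list is complete}
Consider a hyperbolic triangle with angles $\pi a,\pi b,\pi c$, possibly zero. Let $\Delta$ be the orientation-preserving subgroup of the group generated by the reflections in its sides.

\begin{theorem*}[Knapp \cite{Kn}; see also \cite{Mo}]
Suppose that $\Delta$ is discrete and that $a,b,c$ do not all lie in $\{0,\frac12,\frac13,\dots\}$. Up to order, one of the following holds.
\begin{itemize}
\item The triple is $(\frac2\nu,\frac1l,\frac1l)$ with $\nu$ odd and $l\le\infty$, and $\Delta$ is the triangle group $(2,\nu,l)$.
\item The triple is $(\frac12,\frac1\nu,\frac2\nu)$, $(\frac13,\frac1\nu,\frac3\nu)$, $(\frac2\nu,\frac2\nu,\frac2\nu)$, $(\frac1\nu,\frac1\nu,\frac4\nu)$, or $(\frac13,\frac17,\frac27)$ with $\nu=7$. All these fractions are reduced, and $\Delta$ is the triangle group $(2,3,\nu)$.
\end{itemize}
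\end{theorem*}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Suppose that $\lambda^+=2\delta/\chi$, or that $k\ge2$ and $\lambda_1+\dots+\lambda_k=2\delta/\chi$. Exclude cases (1) and (2). Then Propositions~\ref{types} and~\ref{ramif} apply.

Identify two points of $Y$ when the period map has the same image germ at both. The quotient $Y'$ is a Riemann surface immersed in the period domain, and $\theta$ has no zeros on it. It is hyperbolic by the Schwarz lemma. The discrete group $\Gb$ acts properly on $Y'$. The action is faithful, since a Zariski dense $\Gb$ has no nontrivial finite normal subgroup.

The Poincar\'e metric of $Y'$ induces a hyperbolic cone metric on $X$ with the same cone angles as $|\theta|^2$. At a cusp both angles vanish, because the holonomy there is parabolic. By Gauss--Bonnet and Lemma~\ref{angles}, $a+b+\min(1,c)<1$. By the same lemma, the metric is smooth on $X$ with cone angles $2\pi a,2\pi b,2\pi c$. Such a metric is unique, so it is the double of a triangle. Its holonomy group $\Delta$ lies in the discrete group of lifts of $\Gb$ to the universal cover of $Y'$. The projective monodromy factors through $\Delta$.

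Suppose that $a,b,c\in\{0,\frac12,\frac13,\dots\}$. If $a\ne0$, then $M_0^{1/a}$ is scalar, so the $\alpha_i$ are distinct and congruent modulo $a$. The same holds for the $\beta_j$. Thus level $q$ tiles, and we are in case (3) or (4).

Otherwise we use Knapp's list and two remarks. Since $n\ge3$, neither $M_0$ nor $M_\infty$ is a scalar multiple of a pseudo-reflection. Also, if a pseudo-reflection and an element of projective order $l$ generate an irreducible group, then $n\le l$.

In Knapp's first family two vertices have conjugate holonomy, so $z=1$ is the vertex $\frac2\nu$. Its holonomy and an involution generate $\Delta$, which gives $n\le2$, a contradiction. In the second family the same contradiction arises whenever the holonomy at $z=1$ has order $3$ or $\nu$. There remains $c=\frac12$ and $\{a,b\}=\{\frac1\nu,\frac2\nu\}$ with $\nu$ odd. Now $\Delta$ is generated by the holonomy at $z=1$ and an element of order three, so $n=3$.

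In this case the projective representation of $\Delta$ comes from a hypergeometric equation with $\alpha'=(-\frac13,0,\frac13)$ and Hodge numbers $(1,1,1)$. Its diagram has mean strictly between $1$ and $2$. By \S\ref{ss:deg}, the vector of the reflection lies in level $2$. Hence $\lceil\gamma\rceil=2$ and $\gamma=\frac32$. On the hyperbolic plane, let $\theta_{3-q}$ vanish to order $j-1$ at the points with stabilizer of order $\nu$. Its angles at $0$ and $\infty$ are then $ja$ and $jb$. By Lemma~\ref{angles}, these are the gaps at level $3-q$. If $j=1$ the equation is self-dual. Otherwise we are in case (5).
\end{proof}

\subsection{Equality in the listed cases}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
In each case we check the hypothesis of Proposition~\ref{criterion}(a). This hypothesis does not depend on $C$.

\emph{Case} (1). The $k$-planes on which the flat form vanishes span $\bigwedge^kV$ and satisfy $\tau_W=2^{-k}\|W\|^2$. At most $k$ exponents are positive.

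\emph{Case} (2). Here $k=1$, and null vectors satisfy $\tau_\xi=\frac14\|\xi\|^2$. It remains to see that $\lambda_2=0$. For $n=3$ this is the symmetry of the spectrum. For $n=4$, the local system $\bigwedge^2V$ splits on a double cover into two summands, with top exponents $\lambda_1\pm\lambda_2$. The deck involution exchanges them, so $\lambda_2=0$.

In cases (3) and (4) we may now assume type A or B. By tiling, Lemma~\ref{angles} and (A2), we have $\kappa>0$ at each cusp, and $|\theta|^2$ is a complete metric on $Y$. Let $\widetilde Y$ be the universal cover of $Y$, and let $g$ be the element from \S\ref{ss:refl}.

\emph{Case} (3). We follow Filip's argument \cite{Fi2}. For a null $k$-plane $W$, \eqref{grad} and \eqref{mu} give $|\nabla\tau_W|\gtrsim\tau_W$. The zeros of $\tau_W$ are isolated. If there were two on $\widetilde Y$, the mountain pass lemma would give a sequence along which $\tau_W$ has a positive limit and $\nabla\tau_W\to0$. So there is at most one. The powers of a lift of $g$ move this zero out of every compact set. By Hurwitz's theorem, any limit point $W_\infty$ of $g^jW$ has $\tau_{W_\infty}>0$. The null planes with this property form a nonempty closed invariant set, which spans $\mathbf E$. Lemma~\ref{uniform}(a) applies to it.

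\emph{Case} (4). The projection of $u:\widetilde Y\to V_\R$ to a positive $2$-plane does not decrease lengths. By completeness it is a diffeomorphism, and the image of $u$ is the graph of a $1$-Lipschitz map. Hence $-\ip{u(x)}{u(y)}\ge1$. Each line of $\Lambda$ is a limit of lines $\R u(y)$, so $\varphi_\xi$ does not change sign for $\xi\in\Lambda$. It is not identically zero, so it has no zeros by Harnack's inequality. Thus \eqref{star} holds and Lemma~\ref{uniform}(b) applies.

\emph{Case} (5). We have $q=2$. After the change $z\mapsto1/z$ if necessary, $(a,b)=(\frac2\nu,\frac1\nu)$. The gaps and $\gamma$ determine $f$ up to translation. They give $|\{f=0\}|=\frac12-\frac{2j+1}\nu$, so $\nu>4j+2$. We can therefore take
\[
\beta=\tfrac12+\tfrac1{3\nu}(-j-2,\ 1-j,\ 2j+1),\qquad\alpha=-2\beta .
\]
The equation with parameters $(-\frac13,0,\frac13)$ and $\beta$ falls under (3), with angles $(\frac13,\frac1\nu,\frac12)$. Take the cubic map which is totally ramified over $0$, has a double pole at $0$ and a simple pole at $\infty$, and has fibre over $1$ consisting of the point $1$ and a double point. The pullback by this map has no singularities on $X$ and has the local monodromies of our equation. So it is our local system, and the estimate of case (3) pulls back.
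\end{proof}

\section{Observations}

\subsection{Calabi--Yau families}
Take $\alpha=(0,0,0,0)$ and $\beta=(\pm\mu_1,\pm\mu_2)$ with $0<\mu_1\le\mu_2\le\frac12$. This is the plane of parameters explored in \cite{Fo}. By Theorem~\ref{main}, $\lambda_1+\lambda_2=2(\mu_1+\mu_2)$ if and only if
\[
\mu_2=\tfrac12\qquad\text{or}\qquad \mu_2=\tfrac{\nu-1}{2\nu},\quad\mu_1=\mu_2-\tfrac j\nu\quad\text{with integers }\nu,j\ge1 .
\]
Thus the families of \cite{Fi2} contain every equality case in this plane.

For the Dwork family, $\alpha=(0,\dots,0)$ and $\beta_j=\frac j{n+1}$, so $m=n$. The ranks $n=2,3,4,5$ fall under cases (1), (2), (3), (4) respectively. For every $n\ge6$, the sum $\lambda^+$ is strictly larger than twice the parabolic degree of any holomorphic subbundle.

\subsection{A family of weight two}
Let $\alpha=(0,x,2x)$ and $\beta=2x+\frac12+(0,y,2y)$, with $x,y>0$ and $x+y<\frac14$. The experiments of \cite{Fo} suggest that the defect in \eqref{ekmz} depends only on $x+y$, and that it vanishes for $x+y=\frac1{10}$. Here $\delta_2>\delta_1$, and at level $2$ we have $(a,b,c)=(x,y,|\frac12-3(x+y)|)$. So $\lambda_1=2\delta_2$ exactly when these three numbers lie in $\{0,\frac12,\frac13,\dots\}$. The value $x+y=\frac1{10}$ corresponds to $c=\frac15$. On this line the defect vanishes at $x=y=\frac1{20}$ and is positive for every irrational $x$. It is therefore not a function of $x+y$ alone.

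\end{document}
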